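# A formula for the reflective type of hyperbolic lattices of rank three over totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide by a formula whether a maximal hyperbolic lattice of rank three over a totally real field is reflective. The formula involves $\zeta_k(-1)$, Hilbert symbols and quadratic defects. It also gives the reflective type, the angles of the fundamental polygon and the order of its symmetry group. We apply it to Nikulin's problem on ground fields. We find an arithmetic reflection group whose ground field has degree six, and we prove that $\pi/m$ is an angle of an arithmetic Coxeter polygon if and only if $\varphi(m)\le 10$.

## 0. Introduction

Let $k\subset\mathbb R$ be a totally real field of degree $N$, with ring of integers $\mathcal O$. We consider hyperbolic $\mathcal O$-lattices $S$ of rank three. Such a lattice has signature $(1,2)$ at the given (identity) place and is definite at the other real places. Let $W\subset O^+(S)$ be the subgroup generated by all reflections, $\mathcal M$ its fundamental polygon, and $A(\mathcal M)$ the stabilizer of $\mathcal M$.

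As in [N1], $S$ is *reflective* if a subgroup of finite index in $A(\mathcal M)$ fixes a vector $\rho\ne0$. The type is *elliptic* if $A(\mathcal M)$ is finite. Otherwise it is *parabolic* or *hyperbolic* according as $\rho^2=0$ or $\rho^2<0$.

Every group $O^+(S)$ has finite index in one of the *main groups* defined in Sect. 1.1. For $k=\mathbb Q$ these are the groups of the main lattices of [N1]. All maximal arithmetic reflection groups of the plane come from main groups.

Reflective lattices of rank three have been classified one field at a time. Nikulin treated maximal lattices over $\mathbb Q$ in [N1], [N2], and Allcock [A] found all those of elliptic type over $\mathbb Q$. Mark [Ma] and McLeod [Mc] treated several real quadratic fields. In these works narrow places of polygons give a long list of candidates, and a computer then searches for the roots of each candidate.

In Sect. 2 we determine the reflective type of every main group, over every field, without searching for roots. Theorem 2.3.1 evaluates a rational number
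$$\chi=\sum_{l\ge2}\frac{w_l}{4l}\sum_{(a,b)}F_l(a,b)+\frac{\kappa}{2}-\frac{|\zeta_k(-1)|}{2^{N-1}\tau}\prod_{\mathfrak p\in\Sigma}\frac{N\mathfrak p+\varepsilon_{\mathfrak p}}2 .$$
The inner sum runs over a finite set of square classes defined by Hilbert symbols, and $F_l$ counts points in a product of explicit finite trees. The group is of elliptic type if $\chi>0$, and then $|A(\mathcal M)|=1/\chi$. It is of hyperbolic type if $\chi=0$, and it is not reflective if $\chi<0$.

The formula is a counterpart of [N1, Theorem 3.2.1]. That theorem counts central symmetries inside $\mathcal M$ by class numbers of quadratic fields, and it gives a necessary condition for reflectivity. We count the vertices of $\mathcal M$ instead. Their stabilizers have finite centralizers in the rational orthogonal group, so these class numbers do not appear, and the resulting condition is also sufficient.

Nikulin asked for the ground fields of arithmetic reflection groups and for their degrees. In dimension two, Linowitz [L] proved that $N\le7$. Takeuchi's triangle groups [T] realize $N=1,\dots,5$, and we know of no earlier example with $N>5$. In Sect. 3 we give an example with $N=6$. In Sect. 4 we find all angles of arithmetic Coxeter polygons and all real cyclotomic ground fields. We do not decide whether $N=7$ occurs.

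The ingredients have earlier sources. Main groups and their covolumes are due to Borel [B]. Chinburg and Friedman [CF] studied dihedral subgroups of maximal arithmetic Kleinian groups by means of trees. Arenas-Carmona and Saavedra [AS] described, in terms of quadratic defects, the maximal orders containing two orthogonal pure quaternions. This is essentially the case $l=2$ of Lemma 2.2.1, which we prove in full.

## 1. Main groups and their fundamental polygons

### 1.1. Reminder on quaternion algebras

After scaling the form, $S\otimes k$ is the space $B^0$ of pure elements of a quaternion algebra $B$ over $k$, with the form $\operatorname{nrd}$. The algebra splits at the identity place and ramifies at the other real places. The group $G=B^\times/k^\times=SO(B^0)$ embeds in $PGL_2(\mathbb R)$, the full isometry group of the hyperbolic plane. We identify $O^+(S)$ with $SO(S)\subset G$. The reflections in $G$ are the images $s_i$ of the elements $i\in B^0$ with $\operatorname{nrd}i<0$.

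If $B$ splits at a prime $\mathfrak p$, let $T_{\mathfrak p}$ be the tree of maximal orders of $B_{\mathfrak p}$. A *position* is a family $x=(x_{\mathfrak p})$, where $x_{\mathfrak p}\in T_{\mathfrak p}$ is a vertex or the midpoint of an edge. We require that almost all $x_{\mathfrak p}$ be the completions of one maximal order of $B$. The stabilizer $\Gamma=\Gamma_x\subset G$ is called a *main group*.

A compact group of automorphisms of a tree fixes a vertex or a midpoint. So every $O^+(S)$ lies in a main group. In particular, $k$ is the ground field of an arithmetic reflection group of the plane if and only if some main group over $k$ is of elliptic type.

Let $\Sigma$ consist of the primes where $B$ ramifies and the primes where $x_{\mathfrak p}$ is a midpoint. Put $\varepsilon_{\mathfrak p}=-1$ in the first case and $\varepsilon_{\mathfrak p}=+1$ in the second. Put $s=|\Sigma|$.

Let $k_B\subset k^\times$ be the group of elements which are positive at all non-identity real places. We put
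$$E=\{a\in k_B:\ v_{\mathfrak p}(a)\text{ is even for all }\mathfrak p\notin\Sigma\}/k^{\times2},\qquad E^-=\{a\in E:\ a<0\}.$$
Let $C$ be the group of fractional ideals of $k$ modulo squares, the primes of $\Sigma$, and the principal ideals generated by elements of $k_B$. Its order $\tau$ is the *type number*. It divides the narrow class number of $k$.

We use the following standard facts, see [B] and [MR, Ch. 11].

(a) The reduced norm maps $\Gamma$ onto $E$. Its kernel is the image of the group of norm one units of an Eichler order. The kernel has coarea $2\pi\cdot 2^{2-N}|\zeta_k(-1)|\prod_{\Sigma}(N\mathfrak p+\varepsilon_{\mathfrak p})$.

(b) Let $X$ be the set of positions with the same set $\Sigma$ as $x$. A position $y\in X$ belongs to the orbit $Gx$ if and only if the ideal $\prod_{\mathfrak p\notin\Sigma}\mathfrak p^{\operatorname{dist}(x_{\mathfrak p},y_{\mathfrak p})}$ is trivial in $C$.

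**Lemma 1.1.1.** *We have $|E|=2^{s+1}\tau$. The coarea of $\Gamma$ is $2\pi\mu$, where*
$$\mu=\frac{|\zeta_k(-1)|}{2^{N-1}\tau}\prod_{\mathfrak p\in\Sigma}\frac{N\mathfrak p+\varepsilon_{\mathfrak p}}2.\tag{1.1.1}$$

*Proof.* Let $H$ be the class group of the ring of $\Sigma$-integers. Let $E'$ be the group of all square classes with even valuations outside $\Sigma$. By the unit theorem, $|E'|=2^{N+s}|H/H^2|$. The signs at the non-identity places give an exact sequence
$$1\to E\to E'\to\{\pm1\}^{N-1}\to C\to H/H^2\to1 .$$
This gives $|E|$. Then (1.1.1) follows from (a). ∎

### 1.2. The Euler characteristic of the polygon

We define $W$, $\mathcal M$, $A=A(\mathcal M)$ and the reflective type for $\Gamma$ as in Sect. 0. Thus $\Gamma=W\rtimes A$. The $A$-orbits of finite vertices of $\mathcal M$ correspond to the $\Gamma$-orbits of points where two mirrors meet, and there are finitely many of them.

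Put $\kappa=1$ if $B=M_2(\mathbb Q)$, and $\kappa=0$ otherwise. If $\kappa=0$, then $\Gamma$ is cocompact. If $\kappa=1$, then up to conjugacy $\Gamma$ contains a group $\Gamma_0(P)$ of square-free level, its Atkin–Lehner involutions, and the reflections $z\mapsto-\bar z$ and $z\mapsto 1-\bar z$. So there is one orbit of cusps, and two mirrors end at each cusp. In both cases $\mathcal M$ has exactly $\kappa$ orbits of vertices at infinity.

We put
$$\chi=\frac12\sum_v\Big(1-\frac1{m_v}\Big)+\frac\kappa2-\mu,\tag{1.2.1}$$
where $v$ runs through the $A$-orbits of finite vertices and $\pi/m_v$ is the angle at $v$.

**Proposition 1.2.1.** *If $\chi>0$, then $\Gamma$ is of elliptic type and $|A|=1/\chi$. If $\chi=0$, it is of hyperbolic type. If $\chi<0$, it is not reflective. The group $A$ acts freely on the vertices of $\mathcal M$.*

*Proof.* A non-trivial symmetry of $\mathcal M$ fixing a vertex, finite or infinite, is the reflection in the bisector. All reflections of $\Gamma$ belong to $W$, so none belongs to $A$. Hence $A$ acts freely on the vertices. It also follows that $A$ has no parabolic elements, since the fixed point of such an element would be a vertex at infinity.

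Choose a torsion-free subgroup $A_0\subset A$ of finite index which preserves orientation. The surface $Y=\mathcal M/A_0$ has piecewise geodesic boundary, fundamental group $A_0$ and area $2\pi\mu[A:A_0]$. Each $A$-orbit of vertices gives $[A:A_0]$ corners of $Y$. By the Gauss–Bonnet theorem, the Euler characteristic of $Y$ is $[A:A_0]\chi$.

If $\chi>0$, then $Y$ is a disc. So $A_0=1$ and $|A|\chi=1$.

If $\chi=0$, then $Y$ is an annulus, and $A_0$ is generated by a hyperbolic element $g$. The pure part $\rho$ of $g$ is fixed by $g$, and $\rho^2<0$.

If $\chi<0$, then no subgroup of finite index in $A_0$ is abelian. The stabilizer of a non-zero vector in $PSL_2(\mathbb R)$ is abelian, so $\Gamma$ is not reflective. ∎

## 2. The number of vertices

### 2.1. Pairs of reflections

For $l\ge2$ put $c_l=4\cos^2(\pi/l)$. We call an ordered pair $(a,b)\in E^-\times E^-$ *$l$-admissible* if $c_l\in k$, the element $c_lab$ is a square in $k$ (zero is allowed), and
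$$B\cong(-a,\Delta)_k,\qquad\Delta=ab(c_l-4).\tag{2.1.1}$$
For $l=2$ the only condition is $B\cong(-a,-b)_k$. For $l\ge3$ the class $b=ac_l$ is determined by $a$, and $k(\sqrt\Delta)=k(\zeta_l)$. Condition (2.1.1) holds automatically at the real places. It is therefore a condition on Hilbert symbols at finitely many primes.

**Lemma 2.1.1.** *Consider ordered pairs $(s_i,s_j)$ of reflections in $G$ with norms in $E^-$, whose mirrors meet at the angle $\pi/l$. The map $(s_i,s_j)\mapsto(\operatorname{nrd}i,\operatorname{nrd}j)$ is a bijection from their $G$-conjugacy classes to the $l$-admissible pairs. The centralizer of such a pair in $G$ has order $4$ if $l=2$, and order $2$ if $l\ge3$.*

*Proof.* Put $a=\operatorname{nrd}i$, $b=\operatorname{nrd}j$ and $T=\operatorname{trd}(ij)$. The condition on the angle is $T^2=c_lab$. The element $h=ij-ji$ anticommutes with $i$, and $h^2=T^2-4ab=\Delta$. This gives (2.1.1).

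Conversely, let $(a,b)$ be admissible and let $T^2=c_lab$. Choose anticommuting $i,h\in B$ with $i^2=-a$ and $h^2=\Delta$. Then $j=(h-T)i/2a$ is pure, with $\operatorname{nrd}j=b$ and $\operatorname{trd}(ij)=T$.

Two pairs with the same square classes can be rescaled to have the same $a$, $b$, $T$. They are then conjugate by the Skolem–Noether theorem.

The centralizer of the pair in $PGL_2(\mathbb R)$ is generated by the central symmetry at the point of intersection, together with $s_i$ if $l=2$. This central symmetry is the image of $h$, so it belongs to $G$. ∎

### 2.2. Local factors

Let $(a,b)$ be $l$-admissible, and let $D=\langle s_i,s_j\rangle$ be the corresponding dihedral group. Let $\mathfrak p$ be a prime where $B$ splits. Write $v=v_{\mathfrak p}$, and put
$$q=N\mathfrak p,\qquad e=v(2),\qquad r=v(4-c_l).$$
Since $4-c_l=(1-\zeta_l)(1-\zeta_l^{-1})$, we have $r=0$ unless $l$ is a power of the residue characteristic.

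For $e>0$ and a local unit $u$, let $d(u)$ be the supremum of the $n$ such that $u$ is a square modulo $\mathfrak p^n$. Then $d(u)\ge1$, and $d(u)$ is odd if $d(u)<2e$, see [O, §63A].

We define a number $f_{\mathfrak p}$. If $v(a)$ or $v(b)$ is odd, put $f_{\mathfrak p}=0$. Otherwise rescale $i,j$ so that $a,b$ are local units. For $e=0$ put
$$f_{\mathfrak p}=\begin{cases}r+1,&\text{if }-a\in k_{\mathfrak p}^{\times2},\\ 1,&\text{otherwise.}\end{cases}\tag{2.2.1}$$
For $e>0$ put
$$f_{\mathfrak p}=\frac{q^{\lfloor\delta/2\rfloor+1}+q^{\lceil\delta/2\rceil}-2}{q-1},\qquad\delta=\min\{r/2,\ d(-a),\ d(-b)\}.\tag{2.2.2}$$
Thus $f_{\mathfrak p}=1,\,2,\,q+2$ for $\delta=0,\,1,\,2$.

**Lemma 2.2.1.** *The group $D$ fixes exactly $f_{\mathfrak p}$ vertices and $|f_{\mathfrak p}-1|$ midpoints of $T_{\mathfrak p}$. Its fixed set is a midpoint if $f_{\mathfrak p}=0$, a path in the case (2.2.1), and a ball of diameter $\delta$ in the case (2.2.2).*

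*Proof.* The group $D$ is finite, so its fixed set is non-empty and convex. An involution whose norm has odd valuation fixes one midpoint and no other point. This settles the case $f_{\mathfrak p}=0$.

Now let $a,b$ be units. Then $D$ inverts no edge, so its fixed set is a subtree and it suffices to find the vertices. These are the maximal orders containing $i$ and $j$.

*Case $e=0$.* Suppose $-a$ is not a square. Then $i$ has no invariant line modulo $\mathfrak p$ in any maximal order containing it. So $i$ fixes just one vertex, and $D$ must fix this vertex.

Suppose $-a=\alpha^2$. In a suitable basis,
$$i=\begin{pmatrix}\alpha&0\\0&-\alpha\end{pmatrix},\qquad j=\begin{pmatrix}z&z_1\\z_2&-z\end{pmatrix}.$$
From $T=2\alpha z$ we get $z^2=-c_lb/4$ and $z_1z_2=-b(4-c_l)/4$. So $z$ is integral and $v(z_1z_2)=r$. The vertices fixed by $i$ are given by the lattices $\mathcal O_{\mathfrak p}\oplus\mathfrak p^n$. Such a lattice is preserved by $j$ if and only if $-v(z_1)\le n\le v(z_2)$. This gives a path with $r+1$ vertices.

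*Case $e>0$.* Choose units $\alpha,\beta$ with $\alpha^2\equiv-a$ and $\beta^2\equiv-b$ modulo $\mathfrak p^\delta$. We have
$$v(2\alpha\beta+T)=r/2\le e.\tag{2.2.3}$$
Indeed, if $l=2$, then $T=0$ and $r=2e$. If $l>2$, then $v(c_l)=r<2e$, so $v(T)=r/2<e$. In particular, $\delta$ is an integer.

Let $\varpi$ be a uniformizer, and put
$$t=\lfloor\delta/2\rfloor,\qquad I=(\alpha+i)/\varpi^t,\qquad J=(\beta+j)/\varpi^t.$$
The traces of $I$ and $J$ lie in $\mathfrak p$. By (2.2.3) and the definition of $\delta$,
$$\min\{v(\operatorname{nrd}I),\ v(\operatorname{nrd}J),\ v(\operatorname{trd}IJ)\}=\delta-2t.\tag{2.2.4}$$
Hence $1,I,J,IJ$ span an order. So the maximal orders containing both $I$ and $J$ form a non-empty subtree $U$. The neighbours in $U$ of a vertex of $U$ correspond to the common invariant lines of the reductions $\bar I,\bar J\in M_2(\mathbb F_q)$.

Suppose $\delta$ is even. Then $\delta=r/2$, since values of $d$ below $2e$ are odd. Therefore
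$$\operatorname{nrd}(IJ-JI)=\varpi^{-4t}ab(4-c_l)$$
is a unit. So $\bar I,\bar J$ have no common invariant line, and $U$ is a vertex.

Suppose $\delta$ is odd. Then $\bar I,\bar J$ are nilpotent and $\operatorname{tr}(\bar I\bar J)=0$, so they are proportional. They are not both zero, since otherwise the minimum in (2.2.4) would be at least $2$. Thus every vertex of $U$ has exactly one neighbour in $U$, and $U$ is an edge.

A lattice $L$ is preserved by $\varpi^tI$ if and only if there is an $I$-invariant lattice $L'$ with $\varpi^tL'\subset L\subset L'$. For the direct implication take $L'=L+IL$. So the subtree of maximal orders containing $i$ is the $t$-neighbourhood of the subtree of those containing $I$. The same holds for $j$ and $J$.

If two subtrees meet, the intersection of their $t$-neighbourhoods is the $t$-neighbourhood of their intersection. Hence the fixed set of $D$ is the $t$-neighbourhood of $U$. Its number of vertices is (2.2.2). ∎

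### 2.3. The formula

For an $l$-admissible pair $(a,b)$, the positions $y\in X$ fixed by $D$ form the product of the local sets described in Lemma 2.2.1. Let $F_l(a,b)$ be the number of these positions whose ideal in Sect. 1.1(b) is trivial in $C$. Then
$$F_l(a,b)\le\prod_{\mathfrak p\notin\Sigma}f_{\mathfrak p}\prod_{\varepsilon_{\mathfrak p}=+1}|f_{\mathfrak p}-1|,\quad\text{with equality if }\tau=1.\tag{2.3.1}$$
In the first product only primes dividing $l$ contribute. For general $\tau$, the right side is the sum of $F_l(a,b)$ over the $\tau$ orbits of $G$ in $X$.

Let $n_l$ be the number of $A$-orbits of finite vertices $v$ with $l\mid m_v$. These numbers determine how many orbits have each given angle. Put
$$w_l=-\prod_{p\mid l}(1-p).$$

**Theorem 2.3.1.** *For every main group over a totally real field and every $l\ge2$,*
$$n_l=\frac12\sum_{(a,b)\ l\text{-admissible}}F_l(a,b),\tag{2.3.2}$$
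*and*
$$\chi=\sum_{l\ge2}\frac{w_l}{2l}\,n_l+\frac\kappa2-\mu,\tag{2.3.3}$$
*where $\mu$ is given by (1.1.1). The group is of elliptic type if and only if $\chi>0$, and then $|A(\mathcal M)|=1/\chi$. It is of hyperbolic type if and only if $\chi=0$. It is never of parabolic type.*

*Proof.* Consider the triples $(s_i,s_j,y)$, where the mirrors of $s_i,s_j$ meet at the angle $\pi/l$ and $y\in Gx$ is fixed by both reflections. The norms of $i,j$ then lie in $E^-$. We count the $G$-orbits of triples in two ways. Each orbit has weight equal to the inverse of the order of its stabilizer.

First fix the pair of reflections. By Lemma 2.1.1 and Sect. 1.1(b), the total weight is $\frac14\sum F_2$ for $l=2$, and $\frac12\sum F_l$ for $l\ge3$.

Now fix $y=x$. Then we count pairs of reflections in $\Gamma$. The stabilizer in $\Gamma$ of a vertex with angle $\pi/m$ has order $2m$. If $l\nmid m$, it contains no such pair. If $l\mid m$, it contains $m$ ordered pairs for $l=2$, and $2m$ ordered pairs for $l\ge3$. So the total weight is $n_2/2$ for $l=2$, and $n_l$ for $l\ge3$. This proves (2.3.2).

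We have $\sum_{l\mid m}l^{-1}\prod_{p\mid l}(1-p)=1/m$, as one checks on prime powers. Hence
$$1-\frac1m=\sum_{l\mid m,\ l>1}\frac{w_l}{l},$$
and (1.2.1) becomes (2.3.3). The remaining statements are Proposition 1.2.1. ∎

**Corollary 2.3.2.** *For each $k$ there is an effectively computable constant $c(k)$ such that every reflective main group over $k$ satisfies $\prod_{\Sigma}(N\mathfrak p-1)/8\le c(k)$.*

*Proof.* Only finitely many $l$ have $c_l\in k$. The numbers $F_l$ and $\tau$ are bounded explicitly in terms of $k$, and $|E^-|\le2^s\tau$. So $\chi+\mu$ is at most a constant times $4^s$. Now use $\chi\ge0$ and (1.1.1). ∎

Thus the classification of reflective main groups over a given field reduces to finitely many evaluations of (2.3.3).

### 2.4. The field of rational numbers

Let $k=\mathbb Q$, and let $P$ be the product of the primes in $\Sigma$. Let $\nu$ be the number of ordered pairs $(u,u')$ of positive divisors of $P$ such that $(u,u')_{\mathbb Q}\cong B$ and every odd prime of $P$ divides $uu'$.

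Put $\eta_3=1$ if $\left(\frac{-3}p\right)=\varepsilon_p$ for all $p\mid P$ with $p\ne3$. Put $\eta_4=1$ if $P$ is even and $\left(\frac{-4}p\right)=\varepsilon_p$ for all odd $p\mid P$. Otherwise these numbers are zero.

**Corollary 2.4.1.** *For $k=\mathbb Q$,*
$$\chi=\frac{\nu}{4\gcd(2,P)}+\frac{\eta_3}{3(1+[3\mid P])}+\frac{\eta_4}8+\frac\kappa2-\frac1{12}\prod_{p\mid P}\frac{p+\varepsilon_p}2,$$
*where $[3\mid P]$ is $1$ if $3\mid P$ and $0$ otherwise.*

*Proof.* Here $\tau=1$ and $E^-=\{-u:\ u\mid P\}$. For $l=2$ the local factor at $2$ is $2$ if $P$ is odd, and $1$ if $P$ is even. So $n_2=\nu/\gcd(2,P)$.

For $l=3$, a class $-u$ contributes if and only if $\eta_3=1$ and every prime $p\neq3$ of $P$ divides $u$. The Hilbert symbol at $3$ is then correct by the product formula. If $3\nmid P$, there is one such $u$, with $F_3=2$. If $3\mid P$, there are two, with $F_3=F_6=1$. So $n_3=\eta_3$ and $n_6=[3\mid P]\eta_3$. In the same way $n_4=\eta_4$. ∎

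We compare this with the two examples worked out by Vinberg's algorithm in [N1, Sect. 5.1].

For $U\oplus\langle-114\rangle$ we have $P=57$ and $B=M_2(\mathbb Q)$. The pairs are $(1,57)$, $(19,57)$ and their transposes. So
$$\chi=1+\tfrac16+\tfrac12-\tfrac53=0,$$
and the type is hyperbolic.

For the lattice with invariants $(3990,4)$ we have $P=1995$ and all $\varepsilon_p=-1$. The pairs are $(3,665)$, $(105,285)$, $(105,665)$, $(285,1995)$ and their transposes. So $\chi=2-\frac92<0$, and the lattice is not reflective. Both conclusions agree with [N1].

## 3. A ground field of degree six

### 3.1. The field

Let $\gamma=(1+\sqrt5)/2$, and put
$$g(X)=X^3-X^2-(2+\gamma)X+\gamma^2.$$
Let $\xi$ be the largest root of $g$, and let $k=\mathbb Q(\gamma,\xi)$.

**Lemma 3.1.1.** *The field $k$ is totally real of degree $6$ and discriminant $485125=5^3\cdot3881$. Its narrow class number is $1$. The ideals $(2)$ and $(\sqrt5)$ are prime. We have $(3)=\mathfrak p\mathfrak q$ with primes $\mathfrak p,\mathfrak q$ of norms $9$ and $81$. The unit $a=2-\xi$ is negative only at the identity place, and $-a$ is not a square modulo $\mathfrak p$.*

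*Proof.* Modulo $2$ the polynomial $g$ has no root in $\mathbb F_4$. Modulo $\sqrt5$ it becomes $X^3-X^2+4$, which has no root in $\mathbb F_5$. So $g$ is irreducible. Its discriminant is $69+80\gamma$, whose norm is the prime $3881$. Hence $\mathcal O=\mathbb Z[\gamma,\xi]$, the discriminant of $k$ is as stated, and $(2)$ and $(\sqrt5)$ are prime.

The element $\gamma$ generates $\mathbb F_9^\times$, and
$$g\equiv(X+\gamma^2)\big(X^2-(2+\gamma)X+1\big)\pmod 3.$$
The second factor has discriminant $\gamma^3$ modulo $3$, so it is irreducible. This gives $\mathfrak p$ and $\mathfrak q$. Since $g(-\gamma^2)=-3\gamma^3$, we have $\mathfrak p=(\xi+\gamma^2)$. Minkowski's bound is less than $11$, and $\mathfrak p$ is the only prime of norm below $11$. So the class number is $1$.

The values of $g$ at $-2,-1,0,1,2$ are
$$3\gamma-7,\quad\gamma^3,\quad\gamma^2,\quad-1,\quad1-\gamma.$$
Hence $\xi$, $\xi\pm1$ and $\xi-2$ are units. The signs of these values show that $g$ has roots in $(2,\infty)$, $(0,1)$, $(-2,-1)$, and that its conjugate has roots in $(1,2)$, $(0,1)$, $(-1,0)$.

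Number the six real places in this order. The units $2-\xi$, $\xi+1$, $\xi$, $1-\xi$, $\gamma$ are negative exactly at the sets of places
$$\{1\},\quad\{3\},\quad\{3,6\},\quad\{1,4\},\quad\{4,5,6\}.$$
Together with $-1$ they realize all signatures. So the narrow class number is $1$.

Finally, $-a=\xi-2\equiv-\gamma\equiv\gamma^5$ modulo $\mathfrak p$, and this is not a square. ∎

### 3.2. The polygon

**Theorem 3.2.1.** *Let $B$ be the quaternion algebra over $k$ ramified at $\mathfrak p$ and at the five non-identity real places. The main group with $\Sigma=\{\mathfrak p\}$ is of elliptic type. Its polygon is a centrally symmetric octagon with four angles $\pi/2$, two angles $\pi/3$ and two angles $\pi/5$.*

*Thus every degree from $1$ to $6$ is the degree of the ground field of an arithmetic reflection group of the plane.*

*Proof.* We have $\tau=1$ and $E^-=\{a,a\varpi\}$, where $\varpi$ is a totally positive generator of $\mathfrak p$. By the value of the discriminant, $c_l\in k$ only for $l=2,3,4,5,6,10$. The elements $c_4=2$, $c_6=3$ and $c_{10}=\gamma\sqrt5$ have odd valuation at a prime outside $\Sigma$. So all angles are $\pi/2$, $\pi/3$ or $\pi/5$.

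*The case $l=2$.* The symbol $(-a,-a\varpi)$ equals $-1$ at $\mathfrak p$ and $+1$ at the other odd primes. There is one dyadic prime, and the symbol there is $+1$ by the product formula. So $(a,a\varpi)$ and $(a\varpi,a)$ are admissible. For both of them $\delta=1$ at $(2)$, and $F_2=2$. The pairs $(a,a)$ and $(a\varpi,a\varpi)$ are not admissible, because $-1$ is a square modulo $\mathfrak p$. Hence $n_2=2$.

*The case $l=5$.* The prime $\mathfrak p$ is inert in $k(\zeta_5)$, and $(\sqrt5)$ is the only ramified prime. So $(a,a)$ is not admissible, while $(a\varpi,a\varpi)$ is admissible by the product formula. Since the symbol at $(\sqrt5)$ is trivial, $-a\varpi$ is a square there. As $r=1$, we get $F_5=2$ and $n_5=1$.

*The case $l=3$.* The symbol $(-a,-3)$ equals $-1$ at $\mathfrak p$ and $+1$ at the primes not dividing $3$. So it equals $+1$ at $\mathfrak q$, and $-a$ is a square there. Thus $(a,a)$ is admissible with $F_3=2$. The only other possible pair is $(a\varpi,a\varpi)$, and $F_3\le2$ for it. So $n_3=1$ or $2$.

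By Theorem 2.3.1,
$$\chi=\frac12+\frac25+\frac{n_3}3-\mu.$$
The functional equation gives
$$\mu=\frac{|\zeta_k(-1)|}8=\frac{8\cdot485125^{3/2}}{(2\pi)^{12}}\,\zeta_k(2)=0.7140\ldots\cdot\zeta_k(2).$$
Each Euler factor of $\zeta_k(2)$ over $\mathbb Q(\sqrt5)$ is at most the cube of the corresponding factor of $\zeta_{\mathbb Q(\sqrt5)}(2)=2\pi^4/(75\sqrt5)$. Using the exact factors at $(2)$ and $(\sqrt5)$, we get
$$1<\zeta_k(2)\le\frac{\left(\frac{15}{16}\cdot\frac{24}{25}\cdot\frac{2\pi^4}{75\sqrt5}\right)^3}{(1-64^{-2})(1-125^{-2})}<1.15.$$
So $0.71<\mu<0.83$. Then $0.40<\chi<0.53$ if $n_3=1$, and $0.73<\chi<0.86$ if $n_3=2$.

In either case $\chi>0$, so the group is of elliptic type and $1/\chi$ is an integer. This forces $n_3=1$ and $|A|=2$. An involution in $A$ is not a reflection, so it is a central symmetry. There are four orbits of vertices, each of size two.

The degrees $1,\dots,5$ are realized by triangle groups [T]. ∎

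By [L], the largest degree of a ground field in dimension two is therefore $6$ or $7$.

## 4. Angles and cyclotomic ground fields

We put $k_m=\mathbb Q(\cos(2\pi/m))$.

**Theorem 4.0.1.** *For $m\ge2$ the following conditions are equivalent.*

1. *Some arithmetic Coxeter polygon has an angle $\pi/m$.*
2. *The field $k_m$ is the ground field of an arithmetic reflection group of the plane.*
3. *$\varphi(m)\le10$, that is, $m\le12$ or $m\in\{14,15,16,18,20,22,24,30\}$.*

### 4.1. Existence

By [T], the triangle groups $(2,4,5)$, $(2,4,6)$, $(2,5,20)$, $(3,3,15)$ and $(2,3,m)$ for
$$m=7,\ 8,\ 9,\ 10,\ 11,\ 12,\ 14,\ 16,\ 18,\ 24,\ 30$$
are arithmetic. They give all the fields in (3), and all the angles except $\pi/22$.

Let $k=k_{11}$. The unit $a=3-c_{11}$ is negative only at the identity place. The algebra $B=(-a,c_{11}-4)_k$ ramifies at four real places. It splits at all primes not dividing $11$, and so also at the prime $\mathfrak p$ over $11$.

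The element $c_{22}$ is a totally positive generator of $\mathfrak p$. So $(a,ac_{22})$ is $22$-admissible for $\Sigma=\{\mathfrak p\}$. By Lemma 2.2.1, the corresponding dihedral group lies in a main group with this $\Sigma$. Its vertex has angle exactly $\pi/22$, since $k$ has degree five. As $\zeta_k(-1)=-20/33$, we have $\mu\le5/22$. By (1.2.1),
$$\chi\ge\frac{21}{44}-\frac5{22}>0.$$
This proves that (3) implies (1) and (2).

### 4.2. Reduction to four fields

The ground field of a polygon with an angle $\pi/m$ contains $k_m$. By [L], it has degree at most $7$. The function $\varphi$ does not take the value $14$. So if (1) or (2) holds and (3) fails, then $\varphi(m)=12$ and $k_m$ is a ground field. There are four such fields, and it remains to prove the following.

**Proposition 4.2.1.** *Every main group over $k=k_m$, where $m=13$, $21$, $28$ or $36$, has $\chi\le0$.*

Write $R=\chi+\mu$ for the sum over $l$ in (2.3.3). We must show that $R\le\mu$. The number of primes with $\varepsilon_{\mathfrak p}=-1$ is odd, so $s\ge1$. We denote a prime of norm $q$ by $\mathfrak p_q$.

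*Square classes.* The field $K=\mathbb Q(\zeta_m)$ has class number one [MM]. So the narrow Hilbert class field of $k$ lies in $K$. The class field of $C$ is a subfield of it with a real place. Hence $\tau=1$ and $|E^-|\le2^s$.

For $m=13$ the extension $K/k$ ramifies at $13$, so the narrow class number is $1$.

For the other three fields, $K/k$ is unramified at all finite primes. Put $m'=42,28,36$ respectively, and $u=c_{m'}$. This is a totally positive unit and not a square. By Lemma 1.1.1, the valuations map $E$ onto $(\mathbb Z/2)^\Sigma$ with kernel $\{1,u\}$. The reciprocity law for $K/k$ gives:

$$a\in E\text{ lies in }E^-\iff\sum_{\mathfrak p\text{ inert in }K}v_{\mathfrak p}(a)\text{ is odd.}\tag{4.2.1}$$

The prime $\mathfrak p_7$ of $k_{21}$ and the prime $\mathfrak p_8$ of $k_{28}$ split in $K$. The other primes of these three fields which occur in Sect. 4.3 are inert.

*Defects for $m=28,36$.* Put $z=2\cos(2\pi/m)$. Then $\mathcal O=\mathbb Z[z]$ and $(2)=\mathfrak p_8^2$. The minimal polynomial of $z$ is a square modulo $2$. So $d/dz$ defines a derivation $\mathcal O/2\to\mathcal O/\mathfrak p_8$, and it vanishes on squares. A local unit with non-zero derivative therefore has $d=1$.

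This applies to $u=2+z$. Hence at most one of $-a,-au$ has $d>1$. By (2.2.2), $F_2\le10$, and $F_2>2$ for at most $4^{s-1}$ pairs. Thus $\sum F_2\le4\cdot4^s$.

*General bounds.* We have $\mu=\mu_0\prod_\Sigma(N\mathfrak p+\varepsilon_{\mathfrak p})/2$, where $\mu_0=|\zeta_k(-1)|/32$. In the following table $|\zeta_k(-1)|$ is computed from generalized Bernoulli numbers. Its three factors come from the quadratic subfield, the cubic characters and the sextic characters. The bounds for $F_l$ follow from (2.3.1).

| $m$ | $\lvert\zeta_k(-1)\rvert$ | $\mu_0$ | norms of primes | $F_2$ | $F_3$ | $F_4$ | other prime powers |
|---|---|---|---|---|---|---|---|
| 13 | $\frac16\cdot4\cdot\frac{76}{13}$ | $\frac{19}{156}$ | $13,25,27,53,\ \ge64$ | $\le2$ | $\le4$ | $\le1$ | $F_{13}\le2$ |
| 21 | $\frac13\cdot\frac47\cdot28$ | $\frac16$ | $7,27,41,\ \ge43$ | $\le2$ | $\le3$ | $\le1$ | $F_7\le3$ |
| 28 | $\frac23\cdot\frac47\cdot52$ | $\frac{13}{21}$ | $7,8,\ \ge27$ | $\le10$ | $\le4$ | $\le2$ | $F_7\le3$ |
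| 36 | $\frac16\cdot\frac43\cdot124$ | $\frac{31}{36}$ | $3,8,\ \ge37$ | $\le10$ | $\le7$ | $\le2$ | $F_9\le3$ |

Above each prime divisor of $m$ there is only one prime of $k$.

The coefficient of $\sum F_l$ in $R$ is
$$\tfrac18,\ \tfrac16,\ \tfrac1{16},\ \tfrac3{14},\ \tfrac1{18},\ \tfrac3{13}\qquad\text{for }l=2,3,4,7,9,13.$$
The remaining $l$ with $c_l\in k$ are not prime powers, and their total contribution is at most zero. Indeed, $w_l<0$ for all of them except $l=42$, and this term is outweighed by $l=21$ because $n_{42}\le n_{21}$. We obtain
$$R\le\tfrac14\cdot4^s+1.21\cdot2^s\quad(m=13,21),\qquad R\le\tfrac12\cdot4^s+1.46\cdot2^s\quad(m=28,36).\tag{4.2.2}$$

For $s=3$ these bounds are below $44$, while $\mu>54$. Each further prime has norm at least $27$. It multiplies $\mu$ by at least $13$ and the bounds by at most $4$. So we may assume $s\le2$.

For $s=1,2$ the bounds are $3.42$ and $8.84$ if $m=13,21$. They are $4.92$ and $13.84$ if $m=28,36$. For $m\ne13$, if $\Sigma$ consists of one prime split in $K$, then $E^-$ is empty by (4.2.1), and $R=0$. Comparison with $\mu$ leaves only the cases of Sect. 4.3.

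### 4.3. The remaining cases

In the table, $\Sigma$ is given by the norms of its primes, with the signs $\varepsilon_{\mathfrak p}$ as superscripts. The last five columns are upper bounds for the contributions to $R$. In every row their sum is at most $\mu$.

| $m$ | $\Sigma$ | $\mu$ | $l=2$ | $l=3$ | $l=4$ | $l=7,9,13,26$ | other $l$ |
|---|---|---|---|---|---|---|---|
| 13 | $53^-$ | $19/6$ | $3/4$ | $2/3$ | $0$ | $6/13$ | $0$ |
| 13 | $27^-$ | $19/12$ | $3/4$ | $2/3$ | $0$ | $0$ | $0$ |
| 13 | $25^-$ | $19/13$ | $3/4$ | $0$ | $0$ | $6/13$ | $0$ |
| 13 | $13^-$ | $19/26$ | $1/2$ | $0$ | $0$ | $3/13$ | $0$ |
| 21 | $41^-$ | $10/3$ | $1$ | $1$ | $0$ | $9/7$ | $-11/21$ |
| 21 | $27^-$ | $13/6$ | $1$ | $1/3$ | $0$ | $9/7$ | $-11/21$ |
| 21 | $7^-,27^+$ | $7$ | $4$ | $4/3$ | $0$ | $6/7$ | $0$ |
| 21 | $7^+,27^-$ | $26/3$ | $4$ | $2/3$ | $0$ | $12/7$ | $0$ |
| 28 | $7^-$ | $13/7$ | $1$ | $0$ | $1/4$ | $3/7$ | $0$ |
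| 28 | $7^\mp,8^\pm$ | $\ge117/14$ | $3$ | $8/3$ | $1/4$ | $12/7$ | $0$ |
| 36 | $3^-$ | $31/36$ | $1/2$ | $1/3$ | $1/4$ | $1/9$ | $-1/3$ |
| 36 | $8^-$ | $217/72$ | $1/2$ | $7/3$ | $1/8$ | $1/3$ | $-1/3$ |
| 36 | $3^-,8^+$ | $31/8$ | $3$ | $1/3$ | $1/4$ | $1/9$ | $0$ |
| 36 | $3^+,8^-$ | $217/36$ | $2$ | $7/3$ | $1/4$ | $1/3$ | $0$ |

We justify the entries. There are at most $4^s$ pairs for $l=2$ and at most $2^s$ pairs for each $l\ge3$. By (2.3.1), the local factor is $1$ if $\varepsilon_{\mathfrak p}=-1$, and $|f_{\mathfrak p}-1|$ if $\varepsilon_{\mathfrak p}=+1$. For $l\ge3$ there are no pairs if $c_l\notin E$, or if a prime with $\varepsilon_{\mathfrak p}=-1$ splits in $k(\zeta_l)$. These remarks give all entries except those covered below.

*(i) $m=13$.* Here $E^-=\{a,a\varpi\}$, where $a$ is a unit and $\varpi$ generates the prime of $\Sigma$. The pair $(a,a)$ is not admissible if this prime is unramified in $k(\sqrt\Delta)$. This gives the first three rows.

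In the fourth row $-1$ is a square modulo $13$, so $(a\varpi,a\varpi)$ is not $2$-admissible either. Moreover, $c_{26}\in E$ and $k(\zeta_{13})=k(\zeta_{26})$. So $n_{13}=n_{26}\le1$, and these two terms together contribute at most $3/13$.

*(ii) $m\ne13$ and $s=1$.* By (4.2.1), $E^-=\{a,au\}$, where $a$ has odd valuation at the prime of $\Sigma$. Both $(a,au)$ and $(au,a)$ are $m'$-admissible, with $F_{m'}=1$. So $n_{m'}=1$. Consequently $n_l=1$ for every divisor $l>1$ of $m'$ which is not a prime power. These terms contribute $-11/21$ for $m'=42$, and $-1/3$ for $m'=36$.

*(iii) $m=28,36$ and $s=2$.* By (4.2.1), exactly two of the four elements of $E^-$ have even valuation at $\mathfrak p_8$. They differ by $u$. So $F_2\le9$ for one pair and $F_2\le1$ for all others, which gives $\sum F_2\le24$.

In the row $3^-,8^+$, these two elements have local factor $0$ at $\mathfrak p_8$ for $l=3,9$. In the row $3^+,8^-$, they have odd valuation at $\mathfrak p_3$, so their local factor there is $1$. The other two elements then have $F_3\le6$ and $F_9\le2$.

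*(iv) The rows $28;\,7^-$ and $36;\,3^-$.* The element $z$ generates the prime of $\Sigma$. The element $z^2-z-1=\zeta_m^{-2}\Phi_{10}(\zeta_m)$ is a unit. The conjugates of $z$ are approximately
$$\pm1.95,\ \pm1.56,\ \pm0.87\quad(m=28),\qquad\pm1.97,\ \pm1.29,\ \pm0.68\quad(m=36).$$
So $\theta=z(z^2-z-1)$ is positive only at the identity place, and $E^-=\{-\theta,-\theta u\}$.

Modulo $\mathfrak p_8$, the derivatives of $\theta$ and $\theta u$ are $z^2+1$ and $z^2$. Both are non-zero. Hence $d(\theta)=d(\theta u)=1$, and $F_2\le2$ for all pairs.

For $m=36$ we also have $-u\equiv1$ modulo $\mathfrak p_3$. So the algebra $(\theta,\theta u)_k\cong(\theta,-u)_k$ splits at $\mathfrak p_3$, and at most two pairs are $2$-admissible.

This proves Proposition 4.2.1 and Theorem 4.0.1. ∎
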